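# Bernstein theorems in the optimal dimensions for minimal submanifolds with flat normal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entire minimal graphs with flat normal bundle were known to be affine in dimensions $n\le5$, assuming Euclidean volume growth. We extend this to the optimal range $n\le 7$, and we remove the volume hypothesis for $n\le6$. More generally, every complete super-stable minimal immersion with flat normal bundle is flat if $n\le 6$, and this range is also optimal. Curvature estimates without volume bounds follow for graphs of prescribed mean curvature. The main new tool is a Simons-type inequality for the wedge product of two shape operators, which forces the codimension to be one.

## 1. Introduction

Let $X:M^n\to\mathbb R^m$, $n\ge2$, be a smooth immersion of a connected manifold without boundary, with second fundamental form $A$ and mean curvature vector $H$. Its normal bundle is flat exactly when its shape operators commute. We write $B_r(x)$ for Euclidean balls and $M\cap B_r(x)$ for their preimages. *Euclidean volume growth* means $\operatorname{Vol}(M\cap B_R)\le CR^n$ for all $R$. A minimal immersion is *super-stable* if
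$$\int_M|A|^2\varphi^2\le\int_M|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(M).\tag{1.1}$$
For two-sided hypersurfaces this is ordinary stability. Every minimal graph with flat normal bundle is super-stable [SWX, W].

### Previous results

In codimension one, entire minimal graphs are affine for $n\le7$ by Simons [Si], and need not be for $n\ge8$ by Bombieri–De Giorgi–Giusti [BDG]. The stable problem in codimension one was recently completed.

**Stable Bernstein theorem.** *For $2\le n\le6$, every complete two-sided stable minimal immersion $M^n\to\mathbb R^{n+1}$ is flat.*

This is due to [dCP, FCS, P] for $n=2$, Chodosh–Li [CL] for $n=3$, Chodosh–Li–Minter–Stryker [CLMS] for $n=4$, Mazet [Ma] for $n=5$, and Hong–Li–Wang [HLW1] for $n=6$.

In higher codimension, Smoczyk–Wang–Xin [SWX] and M.-T. Wang [W] proved that an entire minimal graph with flat normal bundle is affine if $n\le5$ and it has Euclidean volume growth. For larger $n$ they also need a growth condition on the slope. Fröhlich–Winklmann [FW] proved a curvature estimate for prescribed mean curvature, again for $n\le5$ and under a volume bound. As Wang points out, the volume bound is a real issue, because these graphs are not known to minimize area. Flatness of super-stable immersions with flat normal bundle is also known under integrability assumptions, for example $n\le 7$ and $\int|A|^3<\infty$ [Fu]. To our knowledge these are the best previous results.

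### New results

**Theorem A.** *Let $2\le n\le6$. Every complete super-stable minimal immersion $M^n\to\mathbb R^m$ with flat normal bundle is an affine $n$-plane. In particular, every entire minimal graph with flat normal bundle of dimension $n\le 6$ is affine, in any codimension and with no growth assumption.*

For a graph over a domain in $\mathbb R^n$, let $w>0$ be the Jacobian of the projection to $\mathbb R^n$. Following [FW], put $K_1=\big(w^{-1}\Delta w+|A|^2\big)^+$. When the normal bundle is flat, $\Delta w+|A|^2w$ is linear in $\nabla H$, so $K_1=0$ if $H$ is parallel.

**Theorem B.** *Let $\Sigma^n\subset\mathbb R^m$, $2\le n\le6$, be a graph with flat normal bundle. Suppose that $\Sigma\cap\overline B_{2R}$ is compact and that $R|H|+R^2(|\nabla H|+K_1)\le\Lambda$ on this set. Then*
$$\sup_{\Sigma\cap B_R}|A|^2\le \frac{C(m,\Lambda)}{R^2}.$$

Compared with [FW, Theorem 3.3], this adds $n=6$ and removes the dependence on the volume and on $\nabla^2H$. Our constant may depend on the codimension.

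**Theorem C.** *Every proper super-stable minimal immersion $M^7\to\mathbb R^m$ with flat normal bundle and Euclidean volume growth lies in an affine subspace of dimension at most $8$. Consequently, every entire minimal graph with flat normal bundle and Euclidean volume growth is affine if $n\le7$.*

The examples of [BDG] show that Theorem A fails for super-stable immersions with $n=7$, and that the last assertion of Theorem C fails for $n=8$. One case of the Bernstein problem for flat normal bundle is not settled here: $n=7$ without Euclidean volume growth.

### Method

The function
$$D=\Big(\sum_{\alpha<\beta}|A_\alpha\wedge A_\beta|^2\Big)^{1/2},\qquad |A_\alpha\wedge A_\beta|^2=|A_\alpha|^2|A_\beta|^2-\langle A_\alpha,A_\beta\rangle^2,\tag{1.2}$$
built from the shape operators of an orthonormal normal frame, measures the failure of $M$ to be a hypersurface. We show that in dimension six
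$$D\Delta D+|A|^2D^2\ge\tfrac16|\nabla D|^2 .$$
Thus $D$ is a subsolution of the same operator as $|A|$, although it is quadratic in the curvature. This gain in homogeneity allows us to prove $D\equiv0$ from a non-sharp Green function estimate.

That estimate, Proposition 4.2, is a version in arbitrary codimension of the first step of [HLW1]. The later steps of [HLW1] rest on computer-verified inequalities for a single shape operator, and we do not need to extend them. The stable Bernstein theorem is used only at the end of the proofs of Theorems A and B. The proof of Theorem C is independent of it.

## 2. Preliminaries

Let $M^n$ be minimal with flat normal bundle in Euclidean space ($\sigma=0$) or in a unit sphere ($\sigma=1$). We use local parallel orthonormal normal frames. The shape operators $A_\alpha$ then commute, are traceless, and are *Codazzi*, meaning that $\nabla A_\alpha$ is totally symmetric. With $P=\sum A_\alpha^2$,
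$$\operatorname{Ric}=(n-1)\sigma g-P,\qquad \operatorname{div}P=\tfrac12\nabla|A|^2,\qquad 0\le P\le\tfrac{n-1}n|A|^2g.\tag{2.1}$$
The function $D^2$ is the second elementary symmetric function of the matrix $(\langle A_\alpha,A_\beta\rangle)$. So it is smooth and globally defined, and $D\le|A|^2$.

Let $B$ be a traceless Codazzi tensor commuting with every $A_\alpha$. In a common eigenbasis the curvature operator is diagonal, with sectional curvatures $K_{ij}=\sigma+\sum_\alpha (A_\alpha)_{ii}(A_\alpha)_{jj}$. Commuting derivatives shows that $\Delta B$ is diagonal with entries $\sum_jK_{ij}(B_{ii}-B_{jj})$. That is,
$$\Delta B=n\sigma B-\sum_\alpha\langle A_\alpha,B\rangle A_\alpha.\tag{2.2}$$
This gives Simons' inequality. We also recall the refined Kato inequality [SSY; W, Lemma 2.1]:
$$\tfrac12\Delta|A|^2\ge|\nabla A|^2+n\sigma|A|^2-|A|^4,\qquad|\nabla A|^2\ge(1+\tfrac2n)\big|\nabla|A|\big|^2.\tag{2.3}$$
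We use the Michael–Simon Sobolev and mean value inequalities [MS], and the monotonicity formula and basic properties of tangent cones [S].

**Lemma 2.1.** *If $\sigma=0$ and $D\equiv0$, then $X(M)$ lies in an affine subspace of dimension at most $n+1$.*

*Proof.* First note the following fact:
$$\text{if $B$ and $\chi B$ are traceless Codazzi and $B$ is nowhere zero, then $d\chi=0$.}\tag{2.4}$$
Indeed, $\chi_kB_{ij}=\chi_iB_{kj}$, and $B$ has rank at least two.

We may assume $A_1\neq0$ on a connected open set. There each $A_\alpha$ is a constant multiple of $A_1$, by (2.4). After a constant rotation of the frame, $A_\alpha=0$ for $\alpha\ge2$. The span of $TM$ and the first normal vector is then constant. The conclusion follows by analyticity. ∎

**Lemma 2.2.** *Let $M$ be super-stable. Let $f\ge0$ be locally Lipschitz with $f^2$ smooth, and suppose $\frac12\Delta f^2\ge\gamma|\nabla f|^2-\theta|A|^2f^2$ almost everywhere, where $\gamma>\theta\geq 0$. Then*
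$$\int|A|^2f^2\varphi^2\le C(\gamma,\theta)\int f^2|\nabla\varphi|^2$$
*for all compactly supported Lipschitz $\varphi$.*

*Proof.* Multiplying by $\varphi^2$ and using (1.1) gives
$$\gamma\int|\nabla f|^2\varphi^2\le\theta\int|\nabla(f\varphi)|^2-2\int f\varphi\langle\nabla f,\nabla\varphi\rangle .$$
Young's inequality yields $\int|\nabla f|^2\varphi^2\le C\int f^2|\nabla\varphi|^2$. Now apply (1.1) to $f\varphi$ again. ∎

## 3. The wedge inequality

**Lemma 3.1.** *Let $v_1,\dots,v_5,t_1,\dots,t_5\in\mathbb R^2$ satisfy*
$$\sum v_iv_i^T-\tfrac16\Big(\sum v_i\Big)\Big(\sum v_i\Big)^T=I,\qquad\det(t_i,v_i)=0\quad(1\le i\le5).$$
*Put $L=\sum t_iv_i^T$ and $E=3\sum|t_i|^2+|\sum t_i|^2$. Then $L$ is symmetric and*
$$F:=E-2|L|^2+\tfrac56(\operatorname{tr}L)^2\ge0 .$$

*Proof.* Each $t_iv_i^T$ is symmetric, so $L$ is symmetric.

*Coordinates.* Write $v_i=(x_i,y_i)$ and $t_i=(\xi_i,\zeta_i)$, and regard $x,y,\xi,\zeta$ as vectors in $\mathbb R^5$. Let $\mathbf 1=(1,\dots,1)$. Rotate $\mathbb R^2$ so that $\sum y_i=0$. The first hypothesis then says
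$$x=\sqrt{6/5}\,c\,\mathbf 1+sz,\qquad c^2+s^2=1,$$
where $\mathbf 1/\sqrt5,\ y,\ z$ are orthonormal. Put $\tau=s^2$. Let $\xi',\zeta'$ be the components of $\xi,\zeta$ orthogonal to $\mathbf 1$, and set
$$p_1=\sqrt{5/6}\sum\xi_i,\quad p_2=\langle\xi',z\rangle,\qquad q_1=\sqrt{5/6}\sum\zeta_i,\quad q_2=\langle\zeta',z\rangle .$$
Then $E=\frac43(p_1^2+q_1^2)+3|\xi'|^2+3|\zeta'|^2$ and $L=\begin{pmatrix}a&b\\ b&d\end{pmatrix}$, where
$$a=cp_1+sp_2,\qquad b=\langle\xi',y\rangle=cq_1+sq_2,\qquad d=\langle\zeta',y\rangle .$$

The two expressions for $b$ give $b^2\le|\xi'|^2-p_2^2$ and $b^2\le q_1^2+|\zeta'|^2-d^2$. Bound $4b^2$ by $\frac83$ times the first plus $\frac43$ times the second. This gives
$$E-4b^2\ge\tfrac43p_1^2+\tfrac83p_2^2+\tfrac13|\xi'|^2+\tfrac53|\zeta'|^2+\tfrac43d^2 .$$
Put $W=\frac13|\xi'|^2+\frac1{12}|\zeta'|^2$. Since $|\zeta'|^2\ge d^2$,
$$F\ge\tfrac43p_1^2+\tfrac83p_2^2-\tfrac76a^2+\tfrac53ad+\tfrac74d^2+W.\tag{3.1}$$

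*A lower bound for $W$.* Multiply the relation $\xi_iy_i=\zeta_ix_i$ by $y_i$ and sum over $i$. With products of vectors taken componentwise, the result is
$$\tfrac16p_1-cd=\sqrt{5/6}\,\Big(s\langle\zeta',zy\rangle-\langle\xi',y^2-\tfrac15\mathbf 1\rangle\Big).\tag{3.2}$$
Bessel's inequality gives $y_i^2+z_i^2\le\frac45$. Hence
$$|zy|^2\le\tfrac14\sum(y_i^2+z_i^2)^2\le\tfrac25.$$
Let $\omega=\max y_i^2\le\frac45$. If $\omega\le\frac12$, then $\sum y_i^4\le\frac12$. Otherwise $\sum y_i^4\le\omega^2+(1-\omega)^2\le\frac{17}{25}$. In both cases $|y^2-\frac15\mathbf 1|^2\le\frac{12}{25}$.

Now (3.2) and Cauchy–Schwarz give $(\frac16p_1-cd)^2\le(\frac65+4\tau)W$. Thus $W\ge2\lambda(\frac16p_1-cd)-(\frac65+4\tau)\lambda^2$ for every real $\lambda$. Taking $\lambda=ca/3$,
$$W\ge\tfrac19cap_1-\tfrac23(1-\tau)ad-\tfrac19(1-\tau)(\tfrac65+4\tau)a^2.\tag{3.3}$$

*Completing squares.* Insert (3.3) in (3.1). The terms containing $d$ are
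$$\tfrac74d^2+(1+\tfrac23\tau)ad\ge-\tfrac17(1+\tfrac23\tau)^2a^2 .$$
For the terms containing $p_1,p_2$, expand $\frac43(p_1-ca)^2+\frac83(p_2-\frac{25}{48}sa)^2\ge0$ and use $a=cp_1+sp_2$:
$$\tfrac43p_1^2+\tfrac83p_2^2+\tfrac19cap_1\ge\Big(\tfrac{25}9-\tfrac43(1-\tau)-\tfrac{625}{864}\tau\Big)a^2\ge\Big(\tfrac{13}9+\tfrac35\tau\Big)a^2 .$$
Altogether,
$$\begin{aligned}F&\ge\Big(\tfrac{13}9+\tfrac35\tau-\tfrac76-\tfrac17(1+\tfrac23\tau)^2-\tfrac19(1-\tau)(\tfrac65+4\tau)\Big)a^2\\&=\Big(\tfrac1{630}+\tfrac{31}{315}\tau+\tfrac8{21}\tau^2\Big)a^2\ \ge\ 0.\qquad∎\end{aligned}$$

**Proposition 3.2.** *Let $B_1,B_2$ be commuting traceless Codazzi tensors on a Riemannian $6$-manifold, and let $\Phi=B_1\wedge B_2\in\Lambda^2(\mathrm{Sym}^2)$. Where $\Phi\ne0$,*
$$|\nabla\Phi|^2+2\sum_l\langle\nabla_lB_1\wedge\nabla_lB_2,\Phi\rangle\ge\tfrac76\big|\nabla|\Phi|\big|^2.\tag{3.4}$$

*Proof.* The statement is invariant under constant invertible linear changes of the pair. So we may assume that $B_1,B_2$ are orthonormal at the given point and diagonal in an orthonormal basis $e_1,\dots,e_6$.

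Regard $B=(B_1,B_2)$ as an $\mathbb R^2$-valued tensor. Put $\eta_i=B(e_i,e_i)$ and $T=\nabla B$. Then $\sum\eta_i=0$ and $\sum\eta_i\eta_i^T=I$. Define
$$L_l=\big(\langle\nabla_lB_\alpha,B_\beta\rangle\big)_{\alpha\beta}=\sum_iT_{lii}\eta_i^T=\sum_{i\ne l}T_{lii}(\eta_i-\eta_l)^T,$$
where we used $T_{lll}=-\sum_{i\ne l}T_{lii}$.

Differentiate $[B_1,B_2]=0$ in the direction $e_i$ and take the $(i,l)$ entry. Since $T$ is symmetric, this gives $\det(T_{lii},\eta_i-\eta_l)=0$. So for each $l$, Lemma 3.1 applies to $v_i=\eta_i-\eta_l$ and $t_i=T_{lii}$, $i\ne l$. Hence $L_l$ is symmetric and
$$|T|^2\ge\sum_l\Big(|T_{lll}|^2+3\sum_{i\ne l}|T_{lii}|^2\Big)\ge\sum_l\Big(2|L_l|^2-\tfrac56(\operatorname{tr}L_l)^2\Big).\tag{3.5}$$

Splitting $\nabla_lB_\alpha$ into its components in and orthogonal to $\operatorname{span}(B_1,B_2)$, we find
$$\nabla_l|\Phi|=\operatorname{tr}L_l,\qquad|\nabla_l\Phi|^2=(\operatorname{tr}L_l)^2+|\nabla_lB|^2-|L_l|^2,$$
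$$2\langle\nabla_lB_1\wedge\nabla_lB_2,\Phi\rangle=2\det L_l=(\operatorname{tr}L_l)^2-|L_l|^2 .$$
So the left side of (3.4) equals $|T|^2+2\sum_l\big((\operatorname{tr}L_l)^2-|L_l|^2\big)$, and (3.5) finishes the proof. ∎

**Corollary 3.3.** *Let $M^6$ be minimal with flat normal bundle in Euclidean space or a unit sphere. On $\{D>0\}$,*
$$\tfrac12\Delta D^2\ge\tfrac76|\nabla D|^2+(12\sigma-|A|^2)D^2.\tag{3.6}$$
*If $M$ is a hypersurface and $B$ is a traceless Codazzi tensor commuting with $A$, then (3.6) also holds with $|A\wedge B|$ in place of $D$.*

*Proof.* Choose the parallel frame so that the $A_\alpha$ are mutually orthogonal at the given point. For $\Phi=A_\alpha\wedge A_\beta$, formula (2.2) gives there
$$\tfrac12\Delta|\Phi|^2=|\nabla\Phi|^2+2\sum_l\langle\nabla_lA_\alpha\wedge\nabla_lA_\beta,\Phi\rangle+(12\sigma-|A_\alpha|^2-|A_\beta|^2)|\Phi|^2 .$$
Pairs with $\Phi=0$ contribute nonnegatively. For the other pairs apply (3.4), and note that $|\nabla D|^2\le\sum|\nabla|\Phi||^2$ by Cauchy–Schwarz. The second statement follows in the same way, since (2.2) gives $\Delta A\wedge B+A\wedge\Delta B=(12\sigma-|A|^2)A\wedge B$. ∎

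**Remark.** The dimension matters. In the seven-dimensional analogue of Lemma 3.1, take $v_1=(\sqrt{7/6},5/\sqrt{30})$ and $v_2=\dots=v_6=(\sqrt{7/6},-1/\sqrt{30})$, with $t_1=-\frac34v_1$ and $t_i=\frac5{12}v_i$ for $i\geq2$. Then $\operatorname{tr}L=1$ and $E-2|L|^2=-\frac{25}{24}$, so the argument no longer makes $D$ a subsolution. For this reason we prove Theorem C by working on six-dimensional links of cones.

## 4. Reduction of codimension in dimension six

**Theorem 4.** *Let $M^6\to\mathbb R^m$ be a complete super-stable minimal immersion with flat normal bundle and bounded $|A|$. Then $D\equiv0$.*

Fix $o\in M$. By the Sobolev inequality, the minimal positive Green function $G$ with pole $o$ exists and tends to $0$ at infinity. It has unit flux through its regular level sets. Since Ric is bounded below, the Cheng–Yau estimate bounds $|\nabla\log G|$ away from $o$. These standard facts do not involve the codimension; see [HLW1, §2.1].

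Put $u=-\log G$ and $h=|\nabla u|$. Then $u:M\setminus\{o\}\to\mathbb R$ is proper, $\Delta u=h^2$, and $h$ is bounded on $\{u\ge0\}$. By the coarea formula,
$$\int_{\{u\ge0\}}h^2e^{-pu}=\int_0^\infty e^{(1-p)t}\,dt<\infty\qquad(p>1).\tag{4.1}$$

We say that a continuous function $\rho\ge0$ on $M\setminus\{o\}$ *satisfies $(\mathrm H_p)$* if there is $C$ such that
$$\int\rho\,\eta(u)^2e^{-pu}\le C\int\rho\,\eta'(u)^2e^{-pu}$$
for every compactly supported Lipschitz $\eta:\mathbb R\to\mathbb R$. The next lemma is a form of the continuation principle in [HLW1, §2.2].

**Lemma 4.1.** *Let $p_0\le p_1$. Suppose that $\int_{\{u\ge0\}}\rho e^{-pu}<\infty$ for all $p>p_1$, and that $\rho$ satisfies $(\mathrm H_p)$ for every $p\in[p_0,p_1]$. Then $\int_{\{u\ge0\}}\rho e^{-p_0u}<\infty$.*

*Proof.* Let $p_*\le p_1$ be the infimum of the exponents for which the integral converges, and suppose $p_*\ge p_0$. In $(\mathrm H_{p_*})$ take
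$$\eta(t)=\min(t^+,1)\,e^{\varepsilon(T-|t-T|)}.$$
This is allowed by truncation, since the integral converges at $p_*+2\varepsilon$. We have $\eta'^2\le2\varepsilon^2\eta^2+2e^{2\varepsilon}\mathbf 1_{[0,1]}$. For small fixed $\varepsilon$ the first term can be absorbed, so $\int\rho\,\eta(u)^2e^{-p_*u}$ is bounded independently of $T$. Letting $T\to\infty$ gives convergence at $p_*-2\varepsilon$, a contradiction. ∎

### Weighted identities

Fix $p\in[0,1]$ and put $\delta=1-p$. For a cutoff $\eta$, write $[F]=\int F\,\eta(u)^2e^{-pu}$. We use $\doteq$ and $\mathrel{\dot\le}$ for relations that hold up to integrals containing $\eta'$, which will be estimated in each application.

Integration by parts gives
$$[\operatorname{div}V]=p[\langle V,\nabla u\rangle]-2\int\langle V,\nabla u\rangle\eta\eta'e^{-pu}.\tag{4.2}$$
Take $V=F^2\nabla u$ and $V=\nabla F^2$, and test (1.1) with $F\eta(u)e^{-pu/2}$. This yields
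$$[\langle\nabla F^2,\nabla u\rangle]\doteq-\delta[F^2h^2],\tag{4.3}$$
$$[\Delta F^2]\doteq-p\delta[F^2h^2],\tag{4.4}$$
$$[|A|^2F^2]\mathrel{\dot\le}[|\nabla F|^2]+\tfrac{1-\delta^2}4[F^2h^2].\tag{4.5}$$
Here $F$ is locally Lipschitz and $F^2$ is smooth. With $\epsilon^2=\int F^2h^2\eta'^2e^{-pu}$, the omitted terms are bounded in absolute value by
$$C\epsilon\,[F^2h^2+|\nabla F|^2]^{1/2}+C\epsilon^2.\tag{4.6}$$

**Proposition 4.2.** $\displaystyle\int_{\{u\ge0\}}|A|^2h^2e^{-4u/7}<\infty$.

*Proof.* By (4.1) and Lemma 4.1, it suffices to show that $\rho=h^4+|A|^2h^2$ satisfies $(\mathrm H_p)$ for each $p\in[\frac47,1]$. Suppose it fails for one such $p$. Then there is a sequence of cutoffs with $[\rho]=1$ and $\int\rho\,\eta'^2e^{-pu}\to0$.

We have $0\le\delta\le\frac37$. Put
$$\mu=\tfrac{2+\delta}{10},\qquad \kappa=\mu-\tfrac\delta2=\tfrac{1-2\delta}5>0,\qquad U=\nabla^2u-\mu h^2g+(\mu+\tfrac\delta2)\,du\otimes du .$$
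The tensor $U$ is traceless. Set
$$J_0=[h^4],\qquad J_1=[|A|^2h^2],\qquad J_2=[P(\nabla u,\nabla u)],\qquad Y=[|U|^2].$$
Thus $J_0+J_1=1$ and $0\le J_2\le J_1$. We derive four relations.

First, (4.3) with $F=h$ says $[U(\nabla u,\nabla u)]\doteq0$. Hence $[|\nabla^2u|^2]\doteq Y+(5\mu^2+\frac{\delta^2}4)J_0$. Bochner's formula reads
$$\tfrac12\Delta h^2=|\nabla^2u|^2+\langle\nabla h^2,\nabla u\rangle-P(\nabla u,\nabla u).$$
Together with (4.3) and (4.4), it gives
$$J_2\doteq Y+(1+\tfrac\delta2)\kappa J_0.\tag{4.7}$$

Second, $|\nabla h|^2\le|U|^2-\delta U(\nabla u,\nabla u)+\frac{\delta^2}4h^4$ almost everywhere. So (4.5) with $F=h$ gives
$$J_1\mathrel{\dot\le}Y+\tfrac14J_0.\tag{4.8}$$

Third, take $V=P\nabla u$ in (4.2). By (2.1), and (4.3) with $F=|A|$, we get $pJ_2\doteq-\frac\delta2J_1+[\langle P,\nabla^2u\rangle]$. Equivalently,
$$[\langle P,U\rangle]\doteq(1+\kappa)J_2-\kappa J_1.\tag{4.9}$$

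Fourth, (2.3), (4.4) and (4.5) with $F=|A|$ give
$$\tfrac43\big[|\nabla|A||^2\big]+\tfrac{p\delta}2J_1\mathrel{\dot\le}[|A|^4]\mathrel{\dot\le}\big[|\nabla|A||^2\big]+\tfrac{1-\delta^2}4J_1.\tag{4.10}$$

By (4.6) and $P(\nabla u,\nabla u)\le\rho$, all the omitted terms are $o(1)\,(1+Y+[|\nabla|A||^2])^{1/2}$ along the sequence. So (4.7) and (4.10) show that $Y$, $[|\nabla|A||^2]$ and $[|A|^4]$ stay bounded, and the omitted terms tend to zero. Pass to a subsequence on which all these quantities converge, and use the same symbols for the limits. Then (4.7)–(4.10) hold exactly.

From (4.10), $[|A|^4]\le\frac12p(1+p)J_1$. By (2.1), the traceless part of $P$ has squared norm at most $(\frac56-\frac16)|A|^4$. Cauchy–Schwarz and (4.8) therefore give
$$[\langle P,U\rangle]^2\le\gamma\,Y(Y+\tfrac14J_0),\qquad \gamma=\tfrac13(1-\delta)(2-\delta)\le\tfrac23 .$$
On the other hand, (4.7)–(4.9) give
$$[\langle P,U\rangle]\ge Y+\beta J_0,\qquad\beta=\tfrac1{20}(3+2\delta)(1-2\delta)>0 .$$
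Combining these and using $1-\gamma\ge\frac13$,
$$(\tfrac12Y-\beta J_0)^2+\tfrac1{12}Y^2+\tfrac14(12\beta-\gamma)YJ_0\le0 .$$
The function $12\beta-\gamma$ is concave in $\delta$. It equals $\frac{17}{15}$ at $\delta=0$ and $\frac{23}{735}$ at $\delta=\frac37$, so it is positive. Hence $Y=J_0=0$, and $J_1=0$ by (4.8). This contradicts $J_0+J_1=1$. ∎

*Proof of Theorem 4.* For $\varepsilon>0$, the smooth function $D_\varepsilon=(D^2+\varepsilon)^{1/2}$ satisfies (3.6) with $\sigma=0$ on all of $M$. Indeed, $|\nabla D_\varepsilon|\le|\nabla D|$ where $D>0$, while at zeros of $D$ we have $\nabla D_\varepsilon=0$ and $\Delta D^2\ge0$. By the chain rule, $f=D_\varepsilon^{3/5}$ satisfies
$$\tfrac12\Delta f^2\ge\tfrac{11}{18}|\nabla f|^2-\tfrac35|A|^2f^2,\qquad\tfrac{11}{18}-\tfrac35=\tfrac1{90}.\tag{4.11}$$

We claim that for each $p\in[0,\frac47]$, the function $f^2h^2$ satisfies $(\mathrm H_p)$ with a constant independent of $\varepsilon$. Otherwise there is a sequence of pairs $(\varepsilon,\eta)$ with $[f^2h^2]=1$ and $\int f^2h^2\eta'^2e^{-pu}\to0$. Put $Z=[|\nabla f|^2]$. By (4.11), (4.4) and (4.5),
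$$\tfrac1{90}Z\mathrel{\dot\le}\tfrac3{20}(1-\delta^2)-\tfrac12\delta(1-\delta)=\tfrac1{20}(1-\delta)(3-7\delta)\le0,$$
since now $\frac37\le\delta\le1$. The omitted terms are $o(1)(1+Z)^{1/2}$, so $Z\to0$. But (4.3) gives $\delta\le2\sqrt Z+o(1)$. This contradiction proves the claim.

Letting $\varepsilon\to0$, we see that $\rho=D^{6/5}h^2$ satisfies $(\mathrm H_p)$ for $0\le p\le\frac47$. Since $|A|$ is bounded, $\rho\le C|A|^2h^2$. Proposition 4.2 and Lemma 4.1 now give
$$\int_{\{u\ge0\}}D^{6/5}h^2<\infty .$$
Apply Lemma 2.2 to (4.11) with $\varphi=\min\{1,(T+1-u)^+\}$, and let $\varepsilon\to0$. We obtain
$$\int_{\{u\le T\}}|A|^2D^{6/5}\le C\int_{\{u\ge T\}}D^{6/5}h^2\longrightarrow0\qquad(T\to\infty).$$
Since $D\le|A|^2$, it follows that $D\equiv0$. ∎

## 5. Proofs of Theorems A and B

Both follow from one local estimate.

**Proposition 5.1.** *Let $M^n\to\mathbb R^m$, $2\le n\le6$, be an immersion with flat normal bundle. Suppose that the closed intrinsic ball of radius $R$ about $q$ is compact, that $R|H|+R^2|\nabla H|\le\Lambda$ on it, and that*
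$$\int|A|^2\varphi^2\le\int\big(|\nabla\varphi|^2+\Lambda R^{-2}\varphi^2\big)\tag{5.1}$$
*for all $\varphi$ supported in its interior. Then $R|A|(q)\le C(m,\Lambda)$.*

*Proof.* Suppose not. After scaling, there are examples $(M_j,q_j)$ with $R=1$ and $|A|(q_j)\to\infty$. Choose $o_j$ maximizing $|A|(x)(1-\operatorname{dist}(x,q_j))$. Translate $o_j$ to the origin and rescale so that $|A|(o_j)=1$. Then $|A|\le2$ on intrinsic balls about $o_j$ whose radii tend to infinity. On these balls $|H|+|\nabla H|\to0$, and the coefficient of $\varphi^2$ on the right of (5.1) tends to zero.

Locally these immersions are graphs over discs of fixed size, with uniform $C^2$ bounds. Schauder estimates for the mean curvature system give uniform $C^{2,\alpha}$ bounds. So a subsequence converges in the pointed $C^2$ sense to a complete minimal immersion $M_\infty$. It has commuting shape operators, satisfies (1.1) and $|A|\le2$, and is not flat.

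By [FCS], (1.1) is equivalent to the existence of a positive solution of $\Delta v+|A|^2v=0$. Hence it lifts to covers, and we may assume that $M_\infty$ is simply connected.

The product $M_\infty\times\mathbb R^{6-n}$ satisfies the hypotheses of Theorem 4, so $D\equiv0$ on $M_\infty$. By Lemma 2.1, $M_\infty$ is a hypersurface in some $\mathbb R^{n+1}$. It is complete, two-sided, stable and not flat. This contradicts the stable Bernstein theorem. ∎

For Theorem A, take $\Lambda=0$ and let $R\to\infty$.

For Theorem B, recall from [FW, Lemma 2.3] that $\int|A|^2\varphi^2\le\int(|\nabla\varphi|^2+K_1\varphi^2)$. This follows by testing $\Delta w+|A|^2w\le K_1w$ with $\varphi^2/w$. So Proposition 5.1 applies at every $q\in\Sigma\cap B_R$. ∎

## 6. Proof of Theorem C

Let $M^7$ be as in Theorem C. Replacing $\mathbb R^m$ by the affine hull of $X(M)$, we must show that $m\le8$. We may assume that $M$ is not a plane.

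By monotonicity, (1.1), and Lemma 2.2 with $f=|A|$, we have for all $x$ and $r$
$$\operatorname{Vol}(M\cap B_r(x))\le Cr^7,\qquad\int_{M\cap B_r(x)}|A|^4\le Cr^3.\tag{6.1}$$
Also, $M$ has one end. For an entire graph this is obvious. In general, a complete super-stable minimal submanifold of dimension at least three has one end [QW], by the argument of Cao–Shen–Zhu [CSZ].

If the $\ell$-dimensional cone over a closed minimal immersion $\Gamma$ in the unit sphere is super-stable, then separation of variables gives, as in [Si],
$$\int_\Gamma|A|^2\varphi^2\le\int_\Gamma\Big(|\nabla\varphi|^2+\tfrac{(\ell-2)^2}4\varphi^2\Big).\tag{6.2}$$

### Step 1. Small curvature energy

The following argument adapts those of Bellettini [B] and Hong–Li–Wang [HLW2].

**Lemma 6.1.** *There is $\varepsilon_0>0$ such that $\int_{M\cap B_r(x)}|A|^2<\varepsilon_0r^5$ implies $|A|\le1/r$ on $M\cap B_{r/2}(x)$.*

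*Proof.* Scale so that the ball is $B_1$. By (2.3), $v=|A|^{6/7}$ satisfies $\Delta v\ge-\frac67|A|^2v$ where $v>0$. For $k\in[\frac12,1]$ put $z=(v-k)^+$. Testing with $z\varphi^2$ gives
$$\int|\nabla(z\varphi)|^2\le\int z^2|\nabla\varphi|^2+\tfrac67\int|A|^2vz\varphi^2 .$$
Where $z\ge12$, we have $\frac67vz\le\frac{13}{14}z^2$. Elsewhere $|A|^2vz\le C$. Absorbing by means of (1.1),
$$\int|\nabla(z\varphi)|^2\le C\int z^2|\nabla\varphi|^2+C\int_{\{z>0\}}\varphi^2.\tag{6.3}$$

Let $k_i=1-2^{-i-1}$, $r_i=\frac12+2^{-i-1}$ and $a_i=\int_{M\cap B_{r_i}}((v-k_i)^+)^2$. The set $\{v>k_{i+1}\}\cap B_{r_i}$ has volume at most $4^{i+2}a_i$. Hölder's inequality, the Sobolev inequality and (6.3) give $a_{i+1}\le C^{i+1}a_i^{9/7}$. Since $a_0\le C\varepsilon_0$, we get $a_i\to0$ if $\varepsilon_0$ is small. Thus $v\le1$ on $M\cap B_{1/2}$. ∎

### Step 2. Tangent cones at infinity have smooth links

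Let $\mathcal V$ be the set of varifold limits of sequences $M_j=\lambda_j(M-x_j)$, with $\lambda_j>0$. It is closed under translations, dilations and limits.

Call $x$ *regular* for $V\in\mathcal V$ if, near $x$, $V$ is a finite and possibly empty sum of smooth embedded minimal submanifolds. Let $\mu_V$ be the measure obtained by integrating $|A|^2$ over these sheets, with $\mu_V(\operatorname{sing}V)=0$. It depends only on $V$, since two sheets have the same second fundamental form almost everywhere on their intersection.

We use the standard fact that proper minimal immersions with local bounds on volume and curvature subconverge smoothly as proper immersions; see [Br]. If $M_j\to V$, we claim:

- **(a)** $\mu_{M_j}\rightharpoonup\mu_V$, and $\operatorname{sing}V$ has locally finite $\mathcal H^3$-measure.
- **(b)** A point $x$ is singular if and only if $\mu_V(\overline B_r(x))\ge\varepsilon_0r^5$ for all $r>0$. Near each regular point, the curvatures of the $M_j$ are uniformly bounded.

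It suffices to prove (a) along subsequences. By (6.1) we may assume that the measures $|A|^4\,d\mathrm{vol}_{M_j}$ converge to a Radon measure $\nu$. For small $\varepsilon_1>0$, let
$$S=\{x:\nu(\overline B_r(x))\ge\varepsilon_1r^3\text{ for all }0<r<1\}.$$
This set is closed, and a covering argument shows that it has locally finite $\mathcal H^3$-measure. Off $S$, Cauchy–Schwarz and Lemma 6.1 give local curvature bounds. Hence $\operatorname{sing}V\subset S$, and $\mu_{M_j}\rightharpoonup\mu_V$ off $S$. The volume bound gives $\|V\|(S)=0$. By Cauchy–Schwarz and the $L^4$ bound, no part of $\mu_{M_j}$ concentrates on $S$. This proves (a).

For (b), at a regular point we have $\mu_V(\overline B_r(x))=O(r^7)$, so the inequality fails for small $r$. Conversely, if it fails for some $r$, then (a) and Lemma 6.1 bound the curvatures near $x$, and $x$ is regular.

By a diagonal argument, $V_i\to V$ in $\mathcal V$ implies $\mu_{V_i}\rightharpoonup\mu_V$. So by (b), a tangent cone at a singular point is singular at its vertex.

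We now show that *every cone in $\mathcal V$ is regular away from its vertex*. Suppose not. Following Federer's dimension reduction, repeatedly take tangent cones at singular points outside the current subspace of translation invariance. We arrive at a cone $V\in\mathcal V$ that is invariant along a subspace $\Pi\neq\{0\}$ and has $\operatorname{sing}V=\Pi$. By (a), $\dim \Pi\le3$.

By (b), off $\Pi$ the varifold $V$ is induced by a smooth limit of proper immersions, possibly disconnected. This limit is super-stable and has flat normal bundle. Its tangent planes contain $\Pi$ and the position vector. So it is the product of $\Pi$ with a super-stable cone of dimension $\ell\in\{4,5,6\}$ over a closed manifold $\Gamma$.

Integrating (2.3) over $\Gamma$ and applying (6.2) to $|A|$ gives
$$\Big(\ell-1-\tfrac{(\ell-2)^2}4\Big)\int_\Gamma|A|^2\le0 .$$
The coefficient is positive, so $\mu_V=0$. This contradicts (b).

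By monotonicity, the subsequential limits of $M/R$ as $R\to\infty$ are cones. By what we have just proved, the convergence is smooth away from $0$. In particular $|X|$ has no critical points outside a compact set. Since $M$ has one end, the level sets $\{|X|=R\}$ are connected for large $R$.

Thus every sequence $R_j\to\infty$ has a subsequence along which $M/R_j$ converges smoothly away from $0$, as an immersion, to a super-stable cone $\mathcal C=(0,\infty)\times\Gamma$. Here $\Gamma^6\to S^{m-1}$ is closed, connected and minimal, with flat normal bundle. It is not totally geodesic: otherwise $\Gamma=S^6$, so $M$ would have density one at infinity and be a plane.

### Step 3. Each such cone is a hypersurface

Integrate (3.6) over $\Gamma$. This is legitimate because $D$ is Lipschitz, and on $\{D=0\}$ we have $\Delta D^2\geq0$ and $\nabla D=0$ almost everywhere. Using (6.2),
$$\int_\Gamma\big(\tfrac76|\nabla D|^2+12D^2\big)\le\int_\Gamma|A|^2D^2\le\int_\Gamma\big(|\nabla D|^2+\tfrac{25}4D^2\big).\tag{6.4}$$
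Hence $D\equiv0$. By Lemma 2.1, $\mathcal C$ is a hypersurface in an $8$-dimensional linear subspace $W$. From now on $A$ denotes its shape operator, which is defined locally up to sign.

It remains to transfer this conclusion from $\mathcal C$ to $M$.

### Step 4. Limits of the coordinate functions

We use a determinant argument from the theory of harmonic functions of polynomial growth [CM, L]. On the $(m+1)$-dimensional space of affine functions, consider the quadratic forms
$$I_R(f)=R^{-7}\int_{M\cap B_R}f^2 .$$
They are positive definite for large $R$, by analyticity and our choice of $\mathbb R^m$. In the basis $1,x^1,\dots,x^m$ we have $\det I_R\le CR^{2m}$. So there are radii $R_j\to\infty$ with
$$\det I_{2R_j}\le(4^m+o(1))\det I_{R_j}.$$
Choose a basis $f_{j,0},\dots,f_{j,m}$ that is orthonormal for $I_{R_j}$ and orthogonal for $I_{2R_j}$. The numbers $I_{2R_j}(f_{j,i})$ are at least $2^{-7}$, and their product is at most $4^m+o(1)$. Hence they are bounded.

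Rescale by $R_j$ and pass to a cone $\mathcal C$ as above. By the mean value inequality, the rescaled functions are uniformly bounded on $(M/R_j)\cap B_r$ for each $r<2$. They subconverge smoothly to harmonic functions $f_0,\dots,f_m$ on $(0,2)\times\Gamma$ that are bounded near the vertex.

Define $I_1,I_2$ on $\mathcal C$ by the same formula. The $f_i$ are $I_1$-orthonormal, since by (6.1) no mass is lost at the vertex. Their span $\mathcal H$ has dimension $m+1$ and contains the constants. By Fatou's lemma and Hadamard's inequality,
$$\det I_2\le4^m\det I_1\quad\text{on }\mathcal H.\tag{6.5}$$
On $M$, the Hessian of an affine function is a shape operator, so it commutes with all shape operators. In the limit,
$$[\nabla^2f,A]=0\qquad\text{for every }f\in\mathcal H.\tag{6.6}$$

Expand $f\in\mathcal H$ as $f=\sum_{\lambda\ge0}r^\lambda\phi_\lambda$, where $\Delta_\Gamma\phi_\lambda=-\lambda(\lambda+5)\phi_\lambda$. Since $A\partial_r=0$, (6.6) gives $A(\nabla_{\partial_r}\nabla f)=0$. Comparing powers of $r$,
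$$(\lambda-1)A\nabla\phi_\lambda=0 .$$
Suppose $\phi_\lambda\ne0$ for some $0<\lambda<1$, and put $\omega=\lambda(\lambda+5)\in(0,6)$. By (2.1), $\operatorname{Ric}_\Gamma(\nabla\phi_\lambda,\nabla\phi_\lambda)=5|\nabla\phi_\lambda|^2$. The integrated Bochner formula then gives $\omega^2\ge\frac16\omega^2+5\omega$, so $\omega\ge6$. Hence no exponent in $(0,1)$ occurs.

Let $\mathcal H_0\subset\mathcal H$ be the $m$-dimensional subspace of functions without constant term. It is orthogonal to the constants for both $I_1$ and $I_2$. On constants $I_2=I_1$, while on $\mathcal H_0$
$$I_2(f)=\sum_{\lambda\ge1}4^\lambda I_1(r^\lambda\phi_\lambda)\ge4I_1(f).$$
By (6.5), equality holds for all $f\in\mathcal H_0$. So every $f\in\mathcal H_0$ is homogeneous of degree one.

### Step 5. These limits are linear

Let $f\in\mathcal H_0$, and locally choose a unit normal $N$ of $\mathcal C$ in $W$, with $dN=-A$. By (6.6) and the Codazzi equation, the one-form dual to $A\nabla f$ is closed. Locally write it as $d\psi$, and put
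$$Z=\nabla f-\psi N,\qquad B=\nabla^2f+\psi A .$$
Viewing $Z$ as a map into $W$, we have $dZ=B$. Since $f$ has degree one, $B\partial_r=0$. So $B$ restricts to a traceless symmetric tensor on $\Gamma$ that commutes with $A$. The part of $d(dZ)=0$ tangent to $\Gamma$ says that $B$ is Codazzi.

The function $|A\wedge B|=|A\wedge\nabla^2f|$ is globally defined on $\Gamma$. By the second part of Corollary 3.3 it satisfies (6.4), so it vanishes. On a small connected open set where $A\ne0$, (2.4) gives $B=\chi A$ with $\chi$ constant. There $Z+\chi N$ is a constant vector $a\in W$, and $\nabla f$ is the tangential part of $a$. By homogeneity and unique continuation, $f=\langle a,X\rangle$ everywhere on $(0,2)\times\Gamma$.

Therefore $m=\dim\mathcal H_0\le\dim W=8$. This proves the first assertion of Theorem C.

Finally, let $\Sigma^n$, $n\le7$, be an entire minimal graph with flat normal bundle and Euclidean volume growth. Taking the product with $\mathbb R^{7-n}$, we may assume $n=7$. If $\Sigma$ is not affine, its affine hull $E$ has dimension $8$. The fibres of the projection $E\to\mathbb R^7$ are parallel lines, each of which meets $\Sigma$ exactly once and transversally. So $\Sigma$ is an entire minimal graph of codimension one in $E\cong\mathbb R^8$. By Simons' theorem [Si] it is affine. ∎
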